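\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the moderate-to-large deviation asymptotics\\
for real eigenvalues of elliptic Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byun, Jalowy, Lee and Schehr found the exponential rate of the probability that
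a real elliptic Ginibre matrix of even size has a prescribed number of real
eigenvalues, of the order of the mean, at both strong and weak asymmetry. We
give a short proof of their theorem, starting from the classical Pfaffian
formula for the ensemble. A Fourier transform expresses the generating function
through the operator of multiplication by a Gaussian, compressed to a space of
Hermite functions. A rank-one estimate reduces its logarithm to a single
integral, with an error bounded uniformly in the size and the asymmetry, and
Newton's inequalities recover the coefficients. No skew-orthogonal polynomials,
normal families or local limit theorems are needed. The argument also covers
odd sizes and proves the left-tail formula conjectured by Byun, Molag and Simm.

\medskip\noindent
\textit{Keywords:} Hermite functions; large deviations; real eigenvalues; real
elliptic Ginibre ensemble.
\end{abstract}

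\section{Introduction}

A Gaussian matrix with real entries has a random number of real eigenvalues.
Exact formulas for the law of this number have been known for some time, but
they involve determinants of growing size, and the probabilities of rare events
are hard to read off from them. In this paper we show that, for the elliptic
ensemble, most of the difficulty disappears in Fourier space.

Let $G$ be an $N\times N$ matrix of independent standard real Gaussian
variables, and let $\tau\in[0,1)$. The real elliptic Ginibre ensemble (eGinOE)
is the law of
\[
X=\frac{\sqrt{1+\tau}}{2}\,(G+G^T)+\frac{\sqrt{1-\tau}}{2}\,(G-G^T).
\]
We write $\cN_N$ for the number of real eigenvalues of $X$, which has the
parity of $N$, and put $p_{N,k}=\mathbb P(\cN_N=k)$. Two scalings are of
interest.
\begin{itemize}
\item \textbf{Strong asymmetry}: $\tau$ does not depend on $N$. Then
$\E\cN_N$ has order $\sqrt N$ \cite{EKS94,FN08}.
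\item \textbf{Weak asymmetry}: $\tau=1-\alpha^2/N$ for a constant $\alpha>0$.
Then $\E\cN_N$ has order $N$ \cite{BKLL23}.
\end{itemize}
For even $N$, central and local limit theorems are proved in
\cite{BMS25,Fo24}. Earlier work on rare events includes the following three
ranges.
\begin{itemize}
\item \emph{Few real eigenvalues.} The rate at strong asymmetry was found in
\cite{KPTTZ16} for $\tau=0$, and by Byun, Molag and Simm \cite{BMS25} in
general. At weak asymmetry, \cite{BMS25} gives an upper bound and conjectures
that it is sharp.
\item \emph{Almost all eigenvalues real.} Precise asymptotics are given in
\cite{ABL25}.
\item \emph{A number comparable to the mean.} Byun, Jalowy, Lee and Schehr
\cite{BJLS25} determined the rate in both regimes. Forrester \cite{Fo25}
treated the same range for the spherical ensemble.
\end{itemize}

Our subject is the theorem of \cite{BJLS25}. Its original proof, the only one
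we know of, has two substantial parts. The first is taken from \cite{BMS25},
where skew-orthogonal polynomials are used to write the generating function as
$\det(I+(z-1)M_n)$ for an explicit matrix $M_n$, and the limits of all the
normalised traces $\Tr M_n^k$ are found by a separate analysis in each regime.
The second part passes from the generating function to its coefficients. It
extends a theorem of \cite{JKM25} by means of Montel's theorem, exponential
tilting and a local limit theorem. We replace both parts, and use no result of
\cite{BJLS25,BMS25,JKM25}.

\section{Main results and discussions}

\subsection{Main results}

Let $\Li_{3/2}$ be the analytic continuation of $\sum_{k\ge1}z^k/k^{3/2}$ to
$\mathbb C\setminus[1,\infty)$. The following is
\cite[Theorem~2.1]{BJLS25}.

\begin{theorem}[\textbf{Deviation probabilities}]\label{thm:main}
Let $m=m_n$ be a sequence of integers.
\begin{itemize}
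\item[\textup{(i)}] \textup{\textbf{(Strong asymmetry)}} If $\tau\in[0,1)$ is
fixed and $2m/\E\cN_{2n}\to x\in(0,\infty)$, then
\[
\lim_{n\to\infty}\frac{\log p_{2n,2m}}{\E\cN_{2n}}
=-\frac12\sup_{u\in\R}\Big\{xu+\Li_{3/2}(1-e^u)\Big\}.
\]
Moreover $\E\cN_{2n}\sim\sqrt{2n}\sqrt{\frac2\pi\frac{1+\tau}{1-\tau}}$.
\item[\textup{(ii)}] \textup{\textbf{(Weak asymmetry)}} If
$\tau=1-\alpha^2/(2n)$ with $\alpha>0$ fixed and $m/n\to x\in(0,1)$, then
\[
\lim_{n\to\infty}\frac{\log p_{2n,2m}}{2n}
=-\frac12\sup_{u\in\R}\bigg\{xu-\frac4\pi\int_0^1
\log\Big(1-(1-e^u)e^{-\alpha^2s^2}\Big)\sqrt{1-s^2}\,ds\bigg\}.
\]
\end{itemize}
\end{theorem}

The proof goes through two statements on the generating function
\[
P_n(z):=\sum_{k=0}^np_{2n,2k}\,z^k .
\]
Let $h_j(t)=(2^jj!\sqrt\pi)^{-1/2}H_j(t)e^{-t^2/2}$ be the orthonormal Hermite
functions in $L^2(\R)$, and set
\[
\beta:=\frac{1-\tau}{1+\tau},\qquad f(t):=e^{-\beta t^2},\qquad
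T_n:=\Big[\int_\R f\,h_{2j}\,h_{2k}\,dt\Big]_{j,k=0}^{n-1}.
\]

\begin{proposition}[\textbf{The generating function in Fourier space}]
\label{prop:det}
For all $n\ge1$ and $\tau\in[0,1)$,
\[
P_n(z)=\det\big(I+(z-1)T_n\big).
\]
\end{proposition}

To handle the two regimes together, define a speed $c_n$ and a measure $\nu$
on $(0,1)$ by
\begin{equation}\label{eq:nu}
\begin{aligned}
c_n&=\tfrac12\E\cN_{2n},&
\int\varphi\,d\nu&=\frac2{\sqrt\pi}\int_0^\infty\varphi(e^{-s^2})\,ds
&&\text{(strong asymmetry)},\\
c_n&=n,&
\int\varphi\,d\nu&=\frac4\pi\int_0^1\varphi(e^{-\alpha^2s^2})\sqrt{1-s^2}\,ds
&&\text{(weak asymmetry)}.
\end{aligned}
\end{equation}
The total mass $|\nu|$ is $\infty$ in the first case and $1$ in the second. In
both cases $\int y\,\nu(dy)\le1$.

\begin{proposition}[\textbf{Limit of the generating function}]\label{prop:lim}
In both regimes, for every $z>0$,
\[
\lim_{n\to\infty}\frac{\log P_n(z)}{c_n}
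=\Psi(z):=\int\log\big(1+(z-1)y\big)\,\nu(dy).
\]
\end{proposition}

\subsection{Discussions}

\begin{rem}[A thinned Laguerre ensemble]\label{rem:thin}
By Proposition~\ref{prop:det}, $T_n$ has the same spectrum as the matrix $M_n$
of \cite{BMS25}. Its advantage is that it represents multiplication by $f$ in
an orthonormal system which does not depend on $\tau$. By Andr\'eief's
identity, the proposition can also be written as
\[
P_n(z)=\E\prod_{j=1}^n\big(1+(z-1)e^{-\beta\ell_j}\big),
\]
where $\ell_1,\dots,\ell_n>0$ have joint density proportional to
$\prod_{j<k}(\ell_j-\ell_k)^2\prod_j\ell_j^{-1/2}e^{-\ell_j}$. Thus
$\cN_{2n}/2$ has the law of the number of points of this Laguerre ensemble
that remain when each point $\ell$ is kept independently with probability
$e^{-\beta\ell}$.
\end{rem}

Two further statements come at little extra cost. They are not used in the
proof of Theorem~\ref{thm:main}. The first is left open in \cite{BJLS25}, and
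the second contains the conjecture of \cite{BMS25} mentioned above.

\begin{proposition}[\textbf{Odd sizes and the left tail}]\label{prop:extra}
$ $
\begin{itemize}
\item[\textup{(i)}] Theorem~\ref{thm:main} holds with $p_{2n+1,2m+1}$,
$\cN_{2n+1}$ and $\tau=1-\alpha^2/(2n+1)$ in place of $p_{2n,2m}$, $\cN_{2n}$
and $\tau=1-\alpha^2/(2n)$.
\item[\textup{(ii)}] Theorem~\ref{thm:main} also holds for $x=0$ and $m\ge0$.
In particular, at weak asymmetry and for $m=o(n)$,
\[
\lim_{n\to\infty}\frac{\log p_{2n,2m}}{2n}
=\frac2\pi\int_0^1\log\big(1-e^{-\alpha^2s^2}\big)\sqrt{1-s^2}\,ds .
\]
\end{itemize}
\end{proposition}

\subsection{Idea of the proof}

The Pfaffian formula for the eGinOE involves two skew-symmetric forms, one for
real eigenvalues and one for conjugate pairs. Once the Gaussian weight is
absorbed into their arguments, both forms are translation invariant. The
Fourier transform therefore diagonalises them simultaneously, which gives
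Proposition~\ref{prop:det}.

Next, multiplication by $f$ nearly preserves the span of
$h_0,h_2,\dots,h_{2n-2}$. Indeed, multiplication by $(1+\beta t^2)^{-1}$
preserves it up to one dimension, and $f$ is a Lipschitz function of
$(1+\beta t^2)^{-1}$. It follows that
\begin{equation}\label{eq:idea}
\log P_n(z)=\int_\R\log\big(1+(z-1)f\big)\rho_n\,dt+O(1),\qquad
\rho_n:=\sum_{j=0}^{n-1}h_{2j}^2,
\end{equation}
for fixed $z>0$, uniformly in $n$ and $\tau$. The limit of this integral comes
from Mehler's formula.

Finally, $P_n$ has real zeros, so each of its $n+1$ terms is the largest one
for some $z>0$. Hence the values of $P_n$ determine each coefficient up to a
factor $n+1$, which is negligible even at speed $\sqrt n$.
Table~\ref{tab} compares these steps with the original ones.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{2.9cm}p{6.1cm}p{4.9cm}}
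\hline
 & Proof in \cite{BJLS25}, with \cite{BMS25} & Present proof\\
\hline
Determinant and real zeros
& Skew-orthogonal polynomials; bounds on the spectrum of $M_n$
& Plancherel's theorem; $0<f<1$ almost everywhere\\
Limit of $\log P_n$
& Asymptotics of every $\Tr M_n^k$ in each regime; Montel's theorem
& Lemmas~\ref{lem:trace} and~\ref{lem:moments}\\
Coefficients
& Tilting; variance bounds; local limit theorem
& Lemma~\ref{lem:coef}\\
\hline
\end{tabular}
\caption{The three steps in the two proofs. Both start from the Pfaffian
formula of \cite{Si07,FN08}.}\label{tab}
\end{table}

\section{The generating function and its limit}

\subsection{Preliminaries}

We work with the real vector space
\[
\cH_n:=\operatorname{span}(h_0,h_2,\dots,h_{2n-2})
=\big\{q(t^2)e^{-t^2/2}:\ q\text{ a polynomial},\ \deg q<n\big\}.
\]
The Fourier transform $\widehat F(\xi)=(2\pi)^{-1/2}\int F(t)e^{-it\xi}\,dt$
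maps $\cH_n$ onto itself, since $\widehat h_j=(-i)^jh_j$.

Put $\gamma=\sqrt{2/(1-\tau)}$. For functions $F,H$ that are real polynomials
times $e^{-t^2/2}$, let
\begin{align*}
A(F,H)&=\int_\R\int_\R F(x)H(y)\sgn(y-x)\,dx\,dy,\\
B(F,H)&=2i\int_0^\infty\erfc(\gamma y)\int_\R
\big(F(x+iy)H(x-iy)-F(x-iy)H(x+iy)\big)\,dx\,dy .
\end{align*}
Our only input from random matrix theory is the Pfaffian formula of Sinclair
\cite{Si07}, in the form given by Forrester and Nagao
\cite[Proposition~1 and Eq.~(3.8)]{FN08}:
\begin{equation}\label{eq:FN}
P_n(z)=C\det\big[zA(F_j,G_k)+B(F_j,G_k)\big]_{j,k=0}^{n-1},
\end{equation}
where $F_j=t^{2j}e^{-t^2/2}$, $G_k=t^{2k+1}e^{-t^2/2}$, and $C$ does not
depend on $z$. This identity is obtained by integrating the joint eigenvalue
density. At the cost of changing $C$, we may take for $(F_j)$ any basis of
$\cH_n$, and for $(G_k)$ any basis of $t\cH_n$. Differentiation maps $\cH_n$
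bijectively onto $t\cH_n$, so we take $G_k=-F_k'$. The same device underlies
the skew-orthogonal polynomials of \cite{FN08}.

\subsection{Proof of Propositions~\ref{prop:det} and~\ref{prop:lim}}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Integrating in $y$ and applying Plancherel's theorem, we get
\[
A(F,-H')=2\int_\R FH\,dx=2\int_\R\widehat F\,\overline{\widehat H}\,d\xi .
\]
The function $x\mapsto F(x+iy)$ has Fourier transform
$e^{-y\xi}\widehat F(\xi)$, and $H'(x-iy)=\overline{H'(x+iy)}$. Hence, for
every real $y$,
\[
-\int_\R F(x+iy)H'(x-iy)\,dx
=\int_\R i\xi\,e^{-2y\xi}\,\widehat F\,\overline{\widehat H}\,d\xi .
\]
So $B(F,-H')$ is the integral of $\widehat F\,\overline{\widehat H}$ against
\[
\int_0^\infty4\xi\sinh(2y\xi)\erfc(\gamma y)\,dy
=-2+\frac{4\gamma}{\sqrt\pi}\int_0^\infty\cosh(2y\xi)\,e^{-\gamma^2y^2}dy
=2\big(e^{(1-\tau)\xi^2/2}-1\big),
\]
where we integrated by parts. Fubini's theorem applies because the integrand
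on the left is nonnegative and $\widehat F\,\overline{\widehat H}$ is a
polynomial times $e^{-\xi^2}$. Altogether,
\begin{equation}\label{eq:diag}
zA(F,-H')+B(F,-H')
=2\int_\R\big(e^{(1-\tau)\xi^2/2}+z-1\big)\,
\widehat F\,\overline{\widehat H}\,d\xi .
\end{equation}
Let $\kappa=\sqrt{(1+\tau)/2}$ and define $F_0,\dots,F_{n-1}$ by
\begin{equation}\label{eq:basis}
\widehat F_j(\xi)=h_{2j}(\kappa\xi)\,e^{-(1-\tau)\xi^2/4}.
\end{equation}
The right side is $e^{-\xi^2/2}$ times an even polynomial of degree $2j$, so
$(F_j)$ is a basis of $\cH_n$. By \eqref{eq:diag} and the substitution
$t=\kappa\xi$, the matrix in \eqref{eq:FN} equals
$\frac2\kappa(I+(z-1)T_n)$. The constant is fixed by $P_n(1)=1$.
\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2(\R)$ onto $\cH_n$, and identify
bounded functions with multiplication operators. Then $T_n$ is the matrix of
$\Pi f\Pi$ on $\cH_n$. Choose an orthonormal eigenbasis $e_1,\dots,e_n$ of
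$\cH_n$ for this operator. We have $\sum_je_j^2=\rho_n$, and the eigenvalues
$\lambda_j=\int fe_j^2\,dt$ lie in $(0,1)$. Proposition~\ref{prop:det} gives
\begin{equation}\label{eq:prod}
P_n(z)=\prod_{j=1}^n(1-\lambda_j+\lambda_jz),\qquad
\tfrac12\E\cN_{2n}=P_n'(1)=\int_\R f\rho_n\,dt .
\end{equation}

The next lemma is the precise form of \eqref{eq:idea}. Its Taylor expansion
step is the trace inequality of Laptev and Safarov \cite{LS96}. The comparison
with a resolvent follows Breuer and Duits \cite[Proposition~5.1]{BD16}.

\begin{lemma}\label{lem:trace}
For all $n\ge1$, $\tau\in[0,1)$ and $\varphi\in C^2[0,1]$,
\[
\bigg|\sum_{j=1}^n\varphi(\lambda_j)-\int_\R\varphi(f)\rho_n\,dt\bigg|
\le2\|\varphi''\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\Pi$. For a bounded real function $g$, consider the
squared Hilbert--Schmidt norm
\begin{equation}\label{eq:V}
V(g):=\|(I-\Pi)g\Pi\|_{\rm HS}^2=\|g\Pi\|_{\rm HS}^2-\|\Pi g\Pi\|_{\rm HS}^2
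=\frac12\iint\big(g(s)-g(t)\big)^2K(s,t)^2\,ds\,dt .
\end{equation}
Expand $\varphi(f(t))$ about $\lambda_j$ and integrate against the probability
density $e_j^2$. The linear term vanishes, and
$(f-\lambda_j)e_j=(I-\Pi)fe_j$. So the quantity to be bounded is at most
\[
\tfrac12\|\varphi''\|_\infty\sum_{j=1}^n\int_\R(f-\lambda_j)^2e_j^2\,dt
=\tfrac12\|\varphi''\|_\infty V(f).
\]
Now let $r(t)=(1+\beta t^2)^{-1}$. If $F=q(t^2)e^{-t^2/2}\in\cH_n$ satisfies
the single linear condition $q(-1/\beta)=0$, then $rF\in\cH_n$. Thus
$(I-\Pi)r\Pi$ has rank at most one. Its norm is at most one, so $V(r)\le1$.
Finally, $f=e^{1-1/r}$, and the derivative of $v\mapsto e^{1-1/v}$ on $(0,1]$
lies between $0$ and $4/e<2$. Hence \eqref{eq:V} gives $V(f)\le4V(r)\le4$.
\end{proof}

\begin{lemma}\label{lem:moments}
In both regimes, $c_n^{-1}\int_\R f^k\rho_n\,dt\to\int y^k\,\nu(dy)$ for every
integer $k\ge1$. At strong asymmetry, $c_n\sim\sqrt{n/(\pi\beta)}$.
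\end{lemma}

\begin{proof}
Put $a=k\beta$ and $\delta=2a/(1+a)\in(0,2)$. On the diagonal, Mehler's
formula \cite[Eq.~(18.18.28)]{NIST} reads
\[
\sum_{j\ge0}w^jh_j(t)^2=\frac1{\sqrt{\pi(1-w^2)}}
\exp\Big(-\frac{1-w}{1+w}\,t^2\Big),\qquad0\le w<1.
\]
Its integral against $f^k=e^{-at^2}$ is
\[
\frac1{\sqrt{(1+a)(1-w)(1-w+\delta w)}}
=\frac2{\pi\sqrt{1+a}}\int_0^{\pi/2}\frac{d\theta}{1-w+\delta w\sin^2\theta}.
\]
Comparing coefficients of $w^j$, we obtain
\begin{equation}\label{eq:laplace}
\int_\R f^kh_j^2\,dt
=\frac2{\pi\sqrt{1+a}}\int_0^{\pi/2}(1-\delta\sin^2\theta)^j\,d\theta .
\end{equation}

At strong asymmetry $a$ is fixed. By Laplace's method at $\theta=0$, the right
side of \eqref{eq:laplace} is asymptotic to $(2\pi aj)^{-1/2}$ as
$j\to\infty$. Summing over $j=0,2,\dots,2n-2$ gives
$\int f^k\rho_n\,dt\sim\sqrt{n/(\pi k\beta)}$. By \eqref{eq:prod}, the case
$k=1$ is the claim about $c_n$. The required limit is therefore $k^{-1/2}$,
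which equals $\int y^k\,\nu(dy)$.

At weak asymmetry $a\to0$ and $2n\delta\to k\alpha^2$. Write
$j=2\lfloor nv\rfloor$ with $v\in[0,1)$. Bounded convergence gives
\[
\frac1n\int_\R f^k\rho_n\,dt\to
\frac2\pi\int_0^1\int_0^{\pi/2}e^{-k\alpha^2v\sin^2\theta}\,d\theta\,dv
=\frac4\pi\int_0^1e^{-k\alpha^2s^2}\sqrt{1-s^2}\,ds .
\]
For the equality, view $(\sqrt v,\theta)$ as polar coordinates on a quarter of
the unit disc, with $s=\sqrt v\sin\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lim}]
For $z>0$ the function $\varphi(y)=\log(1+(z-1)y)$ is smooth on $[0,1]$. By
\eqref{eq:prod} and Lemma~\ref{lem:trace},
$\log P_n(z)=\int\varphi(f)\rho_n\,dt+O(1)$. Given $\varepsilon>0$,
Weierstrass' theorem applied to $\varphi(y)/y$ provides a polynomial $q$ with
$q(0)=0$ and $|\varphi(y)-q(y)|\le\varepsilon y$ on $[0,1]$.
Lemma~\ref{lem:moments} applies to $q(y)$ and to $y$, and $c_n\to\infty$.
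Hence
\[
\limsup_{n\to\infty}\Big|\frac{\log P_n(z)}{c_n}-\int\varphi\,d\nu\Big|
\le2\varepsilon\int y\,\nu(dy)\le2\varepsilon .\qedhere
\]
\end{proof}

\section{Coefficients of the generating function}

\subsection{A bound by the largest term}

We use a crude one-variable case of the capacity bounds for log-concave
polynomials. Sharper versions are due to Gurvits \cite{Gu09} and to
Br\"and\'en, Leake and Pak \cite{BLP23}.

\begin{lemma}\label{lem:coef}
Let $P(z)=\sum_{k=0}^na_kz^k$ have positive coefficients and only real zeros.
Then, for $1\le m\le n$,
\[
\frac1{n+1}\inf_{z>0}\frac{P(z)}{z^m}\le a_m\le\inf_{z>0}\frac{P(z)}{z^m}.
\]
\end{lemma}

\begin{proof}
The upper bound is clear. By Newton's inequalities \cite[\S2.22]{HLP} we have
$a_k^2\ge a_{k-1}a_{k+1}$. For $z=a_{m-1}/a_m$, the ratio $za_k/a_{k-1}$ of
consecutive terms of $P(z)$ is therefore nonincreasing in $k$, and it equals
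$1$ at $k=m$. So $a_mz^m$ is a largest term, and $P(z)\le(n+1)a_mz^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both regimes the hypothesis is that $m/c_n\to x\in(0,|\nu|)$. In particular
$1\le m\le n$ for large $n$. Set
\[
g_n(u)=\frac{\log P_n(e^u)-mu}{c_n},\qquad g(u)=\Psi(e^u)-xu .
\]
By \eqref{eq:prod}, Lemma~\ref{lem:coef} applies to $P_n$. Since
$\log(n+1)=o(c_n)$, it gives
\[
\frac{\log p_{2n,2m}}{c_n}=\inf_\R g_n+o(1).
\]
The functions $g_n$ are convex and converge pointwise to $g$ by
Proposition~\ref{prop:lim}, so they converge uniformly on compact intervals.
The derivative
\[
g'(u)=\int\frac{ye^u}{1-y+ye^u}\,\nu(dy)-x
\]
tends to $-x<0$ as $u\to-\infty$ and to $|\nu|-x>0$ as $u\to\infty$. Hence
$g(\pm R)>g(0)$ for some $R>0$. For large $n$ the same inequalities hold for
$g_n$, so by convexity $g_n$ and $g$ attain their infima in $[-R,R]$. Thus
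$\inf g_n\to\inf g$, that is,
\begin{equation}\label{eq:final}
\lim_{n\to\infty}\frac{\log p_{2n,2m}}{c_n}
=-\sup_{u\in\R}\big\{xu-\Psi(e^u)\big\}.
\end{equation}
At weak asymmetry, division by $2$ gives (ii). At strong asymmetry we have
$\Psi(z)=-\Li_{3/2}(1-z)$. This follows for $|z-1|<1$ by expanding the
logarithm and using $\int y^k\,\nu(dy)=k^{-1/2}$, and then for all $z>0$ by
analyticity. Division by $2$ now gives the limit in (i). The asymptotics of
$\E\cN_{2n}=2c_n$ are contained in Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:extra}}

\begin{proof}[Proof of \textup{(i)}]
Let $U_0,\dots,U_{2n}$ be any basis of the space of functions
$q(t)e^{-t^2/2}$ with $\deg q\le2n$. For odd size, the Pfaffian formula reads
\[
\sum_{k=0}^np_{2n+1,2k+1}z^k=C\,\Pf
\begin{pmatrix}
[\,zA(U_j,U_k)+B(U_j,U_k)\,]_{j,k}&[\,\int U_j\,]_j\\[2pt]
-[\,\int U_k\,]_k^T&0
\end{pmatrix},
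\]
with $C$ independent of $z$. Indeed, $Y=X/\sqrt{1-\tau^2}$ has density
proportional to $e^{\tau\Tr Y^2/2}$ with respect to the law of $G$. So one
applies \cite[Theorem~2.1]{Si07} with the weight $e^{\tau\lambda^2/2}$ for a
non-real eigenvalue $\lambda$ and $\sqrt z\,e^{\tau\lambda^2/2}$ for a real
one, and substitutes $t=\sqrt{1-\tau}\,\lambda$.

Define real odd functions $F_0,\dots,F_{n-1}$ by \eqref{eq:basis} with
$-ih_{2j+1}$ in place of $h_{2j}$, and use the basis
\[
F_0,\dots,F_{n-1},\quad-F_0',\dots,-F_{n-1}',\quad e^{-t^2/2}.
\]
Only the last function has a nonzero integral. Expansion along the last column
therefore leaves a constant times the Pfaffian of $zA+B$ on the first $2n$
functions. Both forms change sign when both arguments are reflected, so they
vanish on every pair $(F_j,F_k)$. This Pfaffian is thus
$\pm\det[zA(F_j,-F_k')+B(F_j,-F_k')]$.

Identity \eqref{eq:diag} did not use parity. Hence
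Proposition~\ref{prop:det} holds for the odd generating function, with
$h_{2j+1}$ in place of $h_{2j}$ in the definition of $T_n$. In particular
$\E\cN_{2n+1}=1+2\Tr T_n$. The proof of Lemma~\ref{lem:trace} is unchanged
when $\cH_n$ is replaced by $t\cH_n$, and summing \eqref{eq:laplace} over
$j=1,3,\dots,2n-1$ gives the same limits as before. The rest of the proof of
Theorem~\ref{thm:main} applies as it stands.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $m=o(c_n)$. We must show that
$c_n^{-1}\log p_{2n,2m}\to\Psi(0):=\int\log(1-y)\,\nu(dy)$. The upper bound
follows from $p_{2n,2m}\le z^{-m}P_n(z)$ by letting $n\to\infty$ and then
$z\downarrow0$.

For the lower bound, we first show that $\rho_n\le2\sqrt n$. The equation
$-h_j''+t^2h_j=(2j+1)h_j$ gives $\|F'\|_2^2\le4n\|F\|_2^2$ for $F\in\cH_n$.
Hence $F(t)^2\le\|F\|_2\|F'\|_2\le2\sqrt n\,\|F\|_2^2$. For $F=K(t,\cdot)$ we
have $F(t)=\|F\|_2^2=\rho_n(t)$, and the bound follows. Consequently
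$\int f^k\rho_n\,dt\le2\sqrt{\pi n/(k\beta)}=O(c_n/\sqrt k)$, uniformly in
$k$. By \eqref{eq:prod}, Jensen's inequality
$\lambda_j^k\le\int f^ke_j^2\,dt$, Lemma~\ref{lem:moments} and dominated
convergence,
\[
\frac{\log p_{2n,0}}{c_n}
=-\sum_{k\ge1}\frac1{kc_n}\sum_{j=1}^n\lambda_j^k
\ge-\sum_{k\ge1}\frac1{kc_n}\int_\R f^k\rho_n\,dt
\longrightarrow\Psi(0).
\]
Now let $x_0=\int y\,\nu(dy)\in(0,|\nu|)$ and $m'=\lfloor x_0c_n\rfloor$. For
$x=x_0$ the supremum in \eqref{eq:final} is attained at $u=0$, so
$\log p_{2n,2m'}=o(c_n)$. For large $n$ we have $0\le m\le m'$, and
log-concavity of the coefficients gives
$p_{2n,2m}\ge\min(p_{2n,0},p_{2n,2m'})$. Since $\Psi(0)<0$, this proves the
lower bound.
\end{proof}

\section{Conclusion}

The law of the number of real eigenvalues of the eGinOE is governed by one
multiplication operator, compressed to the even or the odd Hermite functions
according to the parity of the size. Up to a bounded error, the logarithm of
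the generating function is an integral against $\rho_n$, a density that does
not depend on $\tau$. The two rate functions of \cite{BJLS25} correspond to
two scales of this density. At strong asymmetry $f$ has width of order one and
sees a constant. At weak asymmetry $f$ has width of order $\sqrt n$ and sees
the whole semicircle.

The bound that Lemma~\ref{lem:trace} gives for this error grows with $z$, so
the argument does not reach the range where $\tau$ is fixed and $m$ is
proportional to $n$. The exact representation in Remark~\ref{rem:thin} remains
valid there and may be a useful starting point.

\end{document}
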